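# Directed Graphs Require Exponentially Large Distance-Preserving Minors

Claude

*Autonomous unpublished manuscript*

**Abstract.** Krauthgamer and Zondiner showed that the distances between $k$ terminals of an undirected graph can be preserved exactly by a reweighted minor with $O(k^4)$ vertices. We prove that no polynomial bound holds for directed graphs: some unweighted digraphs with $k$ terminals have no distance-preserving minor with fewer than $2^{\Omega(k)}$ vertices. We also prove that $2^{k^{O(1)}}$ vertices always suffice. The exponential cost comes from exactness. If distances may grow by a factor $1+\varepsilon$, then $k^{O(1)}\varepsilon^{-1}\log(2/\varepsilon)$ vertices suffice for arbitrary arc lengths, and a polynomial dependence on $1/\varepsilon$ is necessary.

## 1 Introduction

The distances between $k$ terminals of a large network can be stored in a $k\times k$ table, but the table forgets the structure of the network. Krauthgamer and Zondiner [KZ12] proposed storing them in a minor, which inherits properties such as planarity and small treewidth, and asked how large the minor must be. We study this question for directed networks.

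As in [GHP20], a *minor* of a digraph is obtained by deleting arcs, deleting non-terminals and contracting arcs, without merging two terminals. Each vertex of the minor thus corresponds to a weakly connected *branch set* of original vertices, and these sets are disjoint.

**Definition 1.1.** Let $G$ be a digraph with nonnegative arc lengths and terminal set $R$. A minor $G'$ of $G$, with its own nonnegative arc lengths, has *distortion* $1+\varepsilon$ if
$$d_G(s,t)\le d_{G'}(s,t)\le(1+\varepsilon)\,d_G(s,t)\qquad\text{for all } s,t\in R.$$
If $\varepsilon=0$, it is a *distance-preserving minor*.

Let $\vec f(k,\varepsilon)$ be the least $N$ such that every digraph with $k$ terminals has a minor with distortion $1+\varepsilon$ and at most $N$ vertices. Write $\vec f(k)=\vec f(k,0)$.

**Question 1.2.** Is $\vec f(k)$ finite? Is it polynomial in $k$?

In undirected graphs and in acyclic digraphs, two unique shortest paths overlap in at most one subpath, and counting branching points gives the bound $O(k^4)$ [KZ12, GHP20]. In a general digraph, two shortest paths can meet arbitrarily often by running in opposite directions. For reachability this is harmless, because strongly connected components can be contracted, and $O(k^3)$ vertices suffice [GHP20]. For distances, we know of no earlier finite upper bound. The best lower bound we know of is $\Omega(k^2)$, which already holds for reachability [GHP20].

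### 1.1 Our Results

Our main result rules out a polynomial bound.

**Theorem 1.3.** $\vec f(k)\ge 2^{\Omega(k)}$, even for digraphs with unit lengths and with in-degrees and out-degrees at most two. More generally, $\vec f(k,\varepsilon)\ge\min\{2^{\Omega(k)},\,\Omega(\varepsilon^{-1/2})\}$.

The function is nevertheless finite, and its logarithm is polynomial in $k$.

**Theorem 1.4.** $\vec f(k)\le 2^{O(k^6\log k)}$.

Polynomial size becomes possible as soon as an inverse-polynomial error is allowed.

**Theorem 1.5.** For $0<\varepsilon\le1$, we have $\vec f(k,\varepsilon)\le k^{O(1)}\varepsilon^{-1}\log(2/\varepsilon)$.

The table compares these bounds with earlier ones.

| Setting | Lower bound | Upper bound | Reference |
|---|---|---|---|
| Undirected, exact | $\Omega(k^2)$ | $O(k^4)$ | [KZ12] |
| Directed, reachability | $\Omega(k^2)$ | $O(k^3)$ | [GHP20] |
| Directed, exact | $2^{\Omega(k)}$ | $2^{O(k^6\log k)}$ | Theorems 1.3, 1.4 |
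| Directed, exact, treewidth $\omega\le k$ | $2^{\Omega(\omega)}k$ | $2^{\omega^{O(1)}}k$ | Corollary 4.6 |
| Directed, distortion $1+\varepsilon$ | $\min\{2^{\Omega(k)},\Omega(\varepsilon^{-1/2})\}$ | $k^{O(1)}\varepsilon^{-1}\log(2/\varepsilon)$ | Theorems 1.3, 1.5 |

The upper bounds are existence results, and we make no claims about running time.

### 1.2 Related Work

Approximate versions of the undirected problem were studied by Gupta [Gup01] and by Cheung, Goranci and Henzinger [CGH16]. For planar digraphs with all terminals on one face, Chen and Tan [CT24] realize the terminal distances in a planar digraph of polynomial size, which need not be a minor. Exponential lower bounds are known for preserving terminal cuts [KR13]. That problem has exponentially many values to preserve, whereas ours has only $k^2$.

Several of our tools come from earlier work.

- Counting triples of directed shortest paths is due to Bodwin [Bod17], extending Coppersmith and Elkin [CE06].
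- Terminal pairs whose distances force disjoint paths are the *repelling pairs* of Chen, Pylyavskyy and Tan [CPT26].
- Lemma 4.1 adapts Lagergren's method of pumping between linked separations [Lag98]; see also [KKKO21].
- Lemma 5.1 uses Rosenthal's potential for congestion games [Ros73] to obtain stability in the spirit of Bilu and Linial [BL12].

Unions of directed shortest paths are also analyzed in the recent algorithms for directed disjoint shortest paths [Ami26, CQW26, LRS26]. Our proofs do not use those results.

### 1.3 Potential Applications

One use suggested in [KZ12] is to compress a network once and then solve many routing problems on its terminals. Theorem 1.5 permits this for asymmetric problems, such as the traveling salesman problem on a changing subset of the terminals. The compressed network excludes every minor that the original excludes, and tour lengths change by a factor of at most $1+\varepsilon$. Theorem 1.3 shows that in general this loss is unavoidable at polynomial size.

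## 2 The Naive Reduction for Digraphs

Throughout, $k\ge2$ and $p=k^2$. We write $P[u,v]$ for the subpath of $P$ from $u$ to $v$. The first lemma lets us assume that lengths are positive and generic.

**Lemma 2.1.** Fix a digraph $G$, its terminals, $N$, and $\varepsilon\ge0$. The set of length functions for which $G$ has a minor with distortion $1+\varepsilon$ and at most $N$ vertices is closed.

*Proof.* Take a convergent sequence of such length functions. Since $G$ has finitely many minors, we may assume that all of them use the same minor. Cap its lengths at a constant larger than $1+\varepsilon$ times every finite terminal distance in the sequence. This changes none of its terminal distances. Now pass to a subsequence on which its lengths converge. ∎

Suppose that lengths are positive and that shortest paths between terminals are unique. Call these paths *routes*; there are at most $p$ of them. Two routes that both visit $u$ before $v$ coincide from $u$ to $v$. The *naive reduction* has two steps.

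1. Delete all arcs and non-terminals that lie on no route.
2. While some non-terminal $u$ has only one incoming arc or only one outgoing arc, contract that arc. Merge $u$ into its other end, and add its length to the other arcs at $u$.

Step 2 preserves the distances between surviving vertices and the uniqueness of routes. Each subpath of a new route stands for a subpath of an old route, all of whose vertices were merged into it. In particular, vertex-disjoint subpaths stand for vertex-disjoint subpaths.

Call the resulting digraph *reduced*. A *passage* at a non-terminal $v$ is a pair of arcs by which some route enters and leaves $v$. If $v$ has exactly two passages, we call it a *crossing*. Its two passages are disjoint, since its in-degree and out-degree are at least two. All other vertices, including the terminals, are *special*.

A *strand* is a subpath of a route between consecutive special vertices. The strands partition the arcs, and each crossing is interior to exactly two of them. Since strands are arc-disjoint unique shortest paths,

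$$\text{two distinct strands visit their common crossings in opposite orders.}\tag{1}$$

**Lemma 2.2.** In a reduced digraph, the number of special vertices and the number of strands are both at most some $q=O(p^4)$.

*Proof.* At each special non-terminal, some three routes have pairwise different passages. Suppose that one triple of routes does so at 17 vertices. Any two of these vertices are visited in the same order by two of the three routes. Color the pair of vertices by such a pair of routes.

The Ramsey number $R(3,3,3)$ is 17, so some two routes visit three of the vertices in the same order. They then have the same passage at the middle vertex, a contradiction. Hence there are $O(p^3)$ special vertices, and each route consists of $O(p^3)$ strands. ∎

The number of crossings is not bounded. For example, a bidirected path with terminals at its ends is already reduced.

## 3 A Lower Bound of $2^{\Omega(k)}$

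Theorem 1.3 follows from the next statement by taking the largest $m$ with $28m+4\le k$ and $4^{-m-1}\ge\varepsilon$, and adding isolated terminals.

**Theorem 3.1.** For every $m\ge1$ there is a digraph with $28m+4$ terminals, unit lengths, and in-degrees and out-degrees at most two, in which every minor with distortion $1+4^{-m-1}$ has more than $2^m$ vertices.

The digraph resembles a train of $m$ gears, each turning twice as fast as the previous one. If a minor keeps one gear intact, the terminal distances force two paths of the next gear to be in prescribed places at prescribed times. They can reach those places only if the next gear is intact too.

*Proof.* We construct a weighted digraph $G$ and remove the weights at the end.

**Wires and threads.** The digraph is specified by a set $X$ of *wires* and a sequence of *steps*, each a cyclic permutation of some of the wires. A wire is a path directed from left to right. It has one *forward arc* for each step that contains it, in the order of the steps. The terminals are the ends of the wires.

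If $(u_a,v_a)$ is the forward arc of wire $a$ in step $\sigma$, then this step also has the *backward arc* $(v_{\sigma(a)},u_a)$. Ignoring directions, the arcs of a step form one even cycle. Its only perfect matchings are its forward arcs and its backward arcs.

The backward arcs form $|X|$ disjoint paths directed from right to left, which we call *threads*. We always trace a thread from left to right, so step $\sigma$ moves the thread on wire $a$ to wire $\sigma(a)$. Every vertex lies on one wire and one thread.

**The steps.** For each $1\le i\le m$, there is a *ring* of twelve wires $(i,j)$, $j\in\mathbb Z_{12}$, and there are two further wires $C_i$ and $E_i$. We also add wires $(m+1,0)$ and $(m+1,1)$, so $|X|=14m+2$. Write $A_i=(i,0)$. Let $b_i$, $x_i$ and $y_i$ be the threads whose left ends are on $(i,1)$, $C_i$ and $E_i$, respectively.

For $1\le i\le m$, a *move of level $i$* takes place at each time in $(0,1)$ that is an odd multiple of $2^{-i}$. We perform the moves in order of time. Suppose that just before such a move, $b_i$ is on wire $(i,j)$ and $b_{i+1}$ is on wire $Z$. Choose $s\in\mathbb Z_{12}$ with
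$$s-1,\ s\ \notin\ \{0,1,2,3\}\cup\{j-2,j-1,j,j+1\}.\tag{2}$$
This is possible because the complement has at least four elements and consists of at most two intervals. Denoting wires of ring $i$ by their second coordinate, the move consists of the two steps
$$\sigma=(s,\ s+1,\ \dots,\ s+11,\ Z,\ C_i,\ E_i,\ A_{i+1}),$$
$$\sigma'=(s+1,\ s+2,\ \dots,\ s+12,\ A_{i+1},\ E_i,\ C_i,\ Z).$$
Applying $\sigma$ and then $\sigma'$ advances every thread of ring $i$ by two positions and returns all other threads to their wires. So between moves $b_{i+1}$ always has an odd position in ring $i+1$, and $Z\ne A_{i+1}$ as required.

The *middle vertices* of a move are those between its two steps. There, $b_{i+1}$ is on $C_i$, $x_i$ is on $E_i$, and $y_i$ is on $A_{i+1}$. The wires $C_i,E_i$ and the threads $x_i,y_i$ take part only in moves of level $i$.

**The lengths.** We first give each vertex a height. Left terminals have height 0 and right terminals have height 1. The middle vertices of a move at time $\tau$ have height $\tau$. The vertex of a wire between its consecutive moves at times $\tau$ and $\tau'$ has height $(\tau+\tau')/2$.

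Forward arcs go up and backward arcs go down. The length of an arc is the absolute difference between the heights of its ends, a positive multiple of $\eta=2^{-m-1}$. Each wire and each thread is a shortest path of length 1. Each of $C_i,E_i,x_i,y_i$ consists of $2^i$ arcs of length $2^{-i}$.

For wires $a,a'$, write the distance from the left end of $a$ to the right end of $a'$ as $1+2\delta(a,a')$. Then $\delta(a,a')$ is the least total length of backward arcs on a walk between these ends. For threads $x,x'$, write the distance from the right end of $x$ to the left end of $x'$ as $1+2\delta(x,x')$. Here $\delta(x,x')$ is the least total length of forward arcs. In both cases $\delta\ge\eta$ for distinct arguments.

Every backward arc incident with $E_i$ has length $2^{-i}$ and has its other end on $C_i$ or $A_{i+1}$. Every forward arc incident with $x_i$ has length $2^{-i}$ and has its other end on $y_i$ or $b_{i+1}$. Therefore, for a wire $a\ne E_i$ and a thread $x\ne x_i$,
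$$\delta(E_i,a),\ \delta(a,E_i)\ \ge\ 2^{-i}+\eta\cdot\mathbf 1\big[a\notin\{C_i,A_{i+1}\}\big],\tag{3}$$
$$\delta(x_i,x),\ \delta(x,x_i)\ \ge\ 2^{-i}+\eta\cdot\mathbf 1\big[x\notin\{y_i,b_{i+1}\}\big].\tag{4}$$

**Lifting the paths of a minor.** Let $G'$ be a minor with distortion $1+\varepsilon$, where $\varepsilon=4^{-m-1}$. For each wire $a$, let $F_a$ be a shortest path of $G'$ from the left end of $a$ to its right end. For each thread $x$, let $B_x$ be a shortest path of $G'$ from the right end of $x$ to its left end.

The paths $F_a$ are pairwise vertex-disjoint. Otherwise, exchanging tails at a common vertex would give $2+4\eta\le2+2\varepsilon$. The same holds for the paths $B_x$.

Expand $F_a$ and $B_x$ through their branch sets, in order, into undirected paths $\hat F_a$ and $\hat B_x$ of $G$, read from left to right. Each of these two families of *lifts* consists of $|X|$ disjoint paths from the left terminals to the right terminals.

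Let $V_t$ consist of the vertex reached by each wire after the first $t$ steps. It separates the left terminals from the right terminals and has size $|X|$. So every lift meets it exactly once, and each family covers it. A lift through the vertex $u_a$ of step $t$ cannot return to $V_{t-1}$, so its next arc belongs to step $t$. By disjointness, each family uses a perfect matching of each step: either all its forward arcs or all its backward arcs.

Call a step *faithful* if the $\hat F$-family uses its forward arcs and the $\hat B$-family uses its backward arcs. We prove the following lemma below.

**Lemma 3.2.** Every step is faithful.

By the lemma, $\hat F_{C_m}$ is the wire $C_m$, and the $\hat B$-lifts are the threads. Consecutive vertices of $C_m$ lie on different threads. They therefore lie in different branch sets, since the paths $B_x$ are disjoint. A lift visits each of its branch sets in one contiguous segment, so $F_{C_m}$ has at least $2^m+1$ vertices.

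To obtain unit lengths, scale by $1/\eta$ and subdivide the arcs. Lifts in the subdivision correspond to paths of $G$, so the same argument applies. ∎

*Proof of Lemma 3.2.* For a vertex $v$ of $G$, let $\hat F_{\varphi(v)}$ and $\hat B_{\psi(v)}$ be the lifts through $v$. Let $\alpha(v)$ be the length of $F_{\varphi(v)}$ from its start to the image of $v$ in $G'$. Let $\beta(v)$ be the length of $B_{\psi(v)}$ from that image to its end. Put $H=(\alpha+\beta)/2$. Then $H=0$ at left terminals and $H\le1+\varepsilon$ at right terminals.

Suppose that $u$ precedes $v$ on an $\hat F$-lift. In $G'$, follow $B_{\psi(u)}$ to the image of $u$, then $F_{\varphi(u)}$ to the image of $v$, and then $B_{\psi(v)}$ to its end. This walk has length at most
$$(1+\varepsilon-\beta(u))+(\alpha(v)-\alpha(u))+\beta(v),$$
and at least $1+2\delta(\psi(u),\psi(v))$. Hence
$$H(v)-H(u)\ge\delta(\psi(u),\psi(v))-\varepsilon/2.\tag{5}$$
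If $u$ precedes $v$ on a $\hat B$-lift, then following $F_{\varphi(v)}$, $B_{\psi(v)}$ and $F_{\varphi(u)}$ gives in the same way
$$H(v)-H(u)\ge\delta(\varphi(v),\varphi(u))-\varepsilon/2.\tag{6}$$

We prove two statements by induction on $i$.

- **(a)** All steps of level $i$ are faithful.
- **(b)** In each move of level $i$, the middle vertex on wire $A_{i+1}$ has $\varphi=A_{i+1}$, and the middle vertex on thread $b_{i+1}$ has $\psi=b_{i+1}$.

To prove (a), cut the sequence of moves into periods by removing the moves of level $i-1$. For $i=1$ there is a single period. A period contains at most two moves of level $i$, and no other move in it touches ring $i$.

At both ends of a period, $\hat F_{A_i}$ is on wire $A_i$ and $\hat B_{b_i}$ is on thread $b_i$. At the terminals this holds by definition. Next to a move of level $i-1$ it follows from (a) and (b) for $i-1$.

By (2), each level-$i$ step advances the positions $0,1,2,3$ of ring $i$ by one. Thus $\hat F_{A_i}$ advances one position whenever its family uses the backward arcs of such a step, and otherwise stays in place. It is back at position 0 after at most four such steps, so its family uses the forward arcs every time.

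Similarly, at the start of either move, $\hat B_{b_i}$ is at most two positions behind $b_i$. By (2), it advances one position whenever its family uses the backward arcs, and otherwise stays in place. The thread $b_i$ advances in every level-$i$ step, and the two are together at the end of the period. So the $\hat B$-family uses the backward arcs every time. This proves (a).

By (a), the lifts of $C_i,E_i,x_i,y_i$ are these wires and threads themselves. Along $C_i$, vertices with $\psi=x_i$ therefore alternate with middle vertices, which have $\psi\notin\{x_i,y_i\}$. Suppose that one of the middle vertices has $\psi\ne b_{i+1}$. Summing (5) along $C_i$ and using (4) gives
$$1+\varepsilon\ \ge\ 1+\eta-2^{i-1}\varepsilon.$$
This is impossible, since $(1+2^{i-1})\varepsilon\le2^m\varepsilon=\eta/2$.

Along $y_i$, vertices with $\varphi=E_i$ alternate with the middle vertices on $A_{i+1}$, which have $\varphi\notin\{C_i,E_i\}$. Summing (6) and using (3) shows in the same way that all of these have $\varphi=A_{i+1}$. This proves (b). ∎

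## 4 An Exponential Upper Bound

To prove Theorem 1.4, we show that a very large reduced digraph contains a long region traversed by a few paths in two opposite directions. We replace this region by a small minor, and choose lengths that create no shortcuts.

### 4.1 Shortening a Tube

A *tube* is a digraph whose arcs are partitioned into directed paths, called *lanes*, each with at least two arcs. Each lane has a type, *forward* or *backward*. We require that:

- the ends of the lanes have degree one;
- lanes of the same type are vertex-disjoint;
- reversing the backward lanes gives an acyclic digraph.

**Lemma 4.1.** Every tube with $w$ lanes has a minor that is a tube with $2^{O(w^2\log w)}$ vertices, in which each lane keeps its first and last arcs, and two lanes meet only if they met before.

*Proof.* Reverse the backward lanes and fix a topological order. For a set $A$ of arcs, let $\partial A$ be the set of vertices incident both with $A$ and with its complement. The function $|\partial A|$ is submodular.

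Let $A_0$ consist of the first arcs of the lanes. Order the arcs that are neither first nor last as $e_1,\dots,e_m$, and put $A_t=A_0\cup\{e_1,\dots,e_t\}$. If we sort them by their tails, then each vertex of $\partial A_t$ is a point where some lane leaves $A_t$, so $|\partial A_t|\le w$ for all $t$. Among the orderings with this bound, choose one minimizing $\sum_t|\partial A_t|$. We claim that
$$A_i\subseteq X\subseteq A_j\quad\Longrightarrow\quad|\partial X|\ge\min_{i\le t\le j}|\partial A_t|.\tag{7}$$

Otherwise, fix $i,j$ and take a violating $X$ with $|\partial X|$ least. Move the arcs of $X\setminus A_i$ to the front of $e_{i+1},\dots,e_j$, keeping relative orders. The prefix ending in $e_t$ becomes $A_t\cap X$ or $A_t\cup X$. Both sets have boundary size at least $|\partial X|$, so by submodularity both have boundary size at most $|\partial A_t|$. One prefix becomes $X$. Hence the sum decreases, a contradiction.

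Let $T=(16(w+1)^2)^w\,w!+1$, and suppose that $m\ge T^{w+1}$. Any sequence of $T^{w+1}$ numbers from $\{0,\dots,w\}$ has an interval whose minimum occurs at least $T$ times. (If the smallest value occurs fewer times, recurse on the longest gap between its occurrences.) So there are $T$ prefixes with the same boundary size $\lambda$ and with no smaller boundary between them.

By (7) and Menger's theorem, the arcs between the first and last of these prefixes contain $\lambda$ disjoint undirected paths, possibly trivial, joining their boundaries. Each path meets each of the $T$ boundaries exactly once. Number the boundary vertices by the paths through them.

For each of the $T$ prefixes, record:

- the lanes through each numbered vertex;
- whether the arcs by which these lanes enter and leave it belong to the prefix;
- the topological order of the numbered vertices.

There are fewer than $T$ possible records, so two prefixes $A\subsetneq A'$ have the same one. Contract the $\lambda$ paths between $\partial A$ and $\partial A'$. Delete the other arcs of $A'\setminus A$ and any isolated vertices. This glues $A$ to the complement of $A'$ according to the numbering.

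The result is acyclic, since both parts respect the same order on the glued vertices. Each lane through a glued vertex has exactly one surviving arc entering it and one leaving it. So the surviving arcs of each lane form a path with the same first and last arcs. No new pair of lanes meets. Repeat until $m<T^{w+1}$. ∎

### 4.2 Ladders

In this subsection and the next, $G$ is reduced and its lengths $\ell$ are linearly independent over $\mathbb Q$.

A *ladder* of length $N$ consists of $w\ge2$ subpaths of interiors of strands. These are again called lanes, and each is forward or backward. We require the following.

- Lanes on the same strand are vertex-disjoint.
- The vertices of each lane are divided into $N$ nonempty intervals, called *blocks*. They are numbered $1,\dots,N$ along a forward lane, and against the direction of a backward lane.
- There is a spanning tree on the set of lanes. Each tree edge $e$ joins two lanes of opposite types, and for every $t$ these lanes have a common vertex $z_e^t$ in block $t$ of both.

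Restricting to an interval of indices, or merging consecutive blocks, gives another ladder.

A ladder is *tame* if there are functions $\pi$ and $h$ on its vertices such that the *height* $h$ strictly increases along forward lanes and strictly decreases along backward lanes, and every arc of a lane satisfies
$$\ell(u,v)=\pi(v)-\pi(u)+|h(v)-h(u)|.\tag{8}$$
The *variation* of a walk is the sum of $|h(v)-h(u)|$ over its arcs. By (8), walks with the same ends can be compared by their variations, and the length of a closed walk equals its variation.

**Lemma 4.2.** Among any $2w^{w+1}$ disjoint intervals of indices, there is one to which the restriction of the ladder is tame.

*Proof.* For an interval, form an auxiliary digraph from the arcs of the restricted lanes, with costs $\ell$, and the reversals of the forward arcs, with costs $-\ell$. We claim that fewer than $w^{w+1}$ intervals give a negative cycle.

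A *switch* from a forward lane $a$ to a forward lane $a'$ is a path $P$ of backward arcs, possibly trivial, from some $u\in a$ to some $v\in a'$. Its cost is $\mathrm{pos}_a(u)+\ell(P)-\mathrm{pos}_{a'}(v)$, where $\mathrm{pos}$ is the distance from the start of the unrestricted lane.

A negative cycle consists of switches and runs along forward lanes, and its cost is the sum of the costs of its switches. Decomposing the closed sequence of lanes that it visits, we obtain distinct lanes $a_1,\dots,a_r$ and switches $a_1\to a_2\to\dots\to a_r\to a_1$ of negative total cost.

There are at most $w^w$ such cyclic sequences of lanes. If the claim fails, one of them occurs in at least $w\ge r$ intervals. Take $r$ of these intervals in order. For each $j$, walk from the start of $a_j$, taking one switch in each interval, until back on $a_j$. Since $a_j$ is a shortest path, the switches on this walk have nonnegative total cost. But the $r$ walks together use each of the $r^2$ switches once, and their total cost is negative. This proves the claim.

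By symmetry, some interval has no negative cycle either in this auxiliary digraph or in the one with the two types exchanged. By linear independence, every cycle of the first that contains a backward arc has positive cost. We may therefore lower the costs of the backward arcs slightly and still take a feasible potential $\pi^+$. It satisfies $\pi^+(v)-\pi^+(u)=\ell(u,v)$ on forward arcs and $\pi^+(v)-\pi^+(u)<\ell(u,v)$ on backward arcs. Define $\pi^-$ symmetrically. Then $\pi=(\pi^++\pi^-)/2$ and $h=(\pi^+-\pi^-)/2$ are as required. ∎

A *slab* of a tame ladder is a bounded interval of heights whose endpoints are not heights of vertices, such that:

- every lane has vertices below it and above it;
- for some $t$, it contains blocks $t-1,t,t+1$ of every lane.

Its *thickness* is its length as an interval. Slabs are *consecutive* if each begins where the previous one ends.

**Lemma 4.3.** Consider a tame ladder with $w$ lanes.

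(i) For every interval of $3w(M+1)$ indices, there are $M$ consecutive slabs that meet only blocks with these indices.

(ii) A slab of thickness $\gamma$ contains a closed walk of variation at most $2w\gamma$ that meets every lane.

*Proof.* Every vertex in a block of index $t$ is lower than every vertex in a block of index at least $t+w$. To see this, follow the tree path $e_1,e_2,\dots$ between their lanes through the increasingly high vertices $z_{e_1}^{t+1},z_{e_2}^{t+2},\dots$.

For (i), number the given indices from 1, and put $t_j=w+1+3wj$ for $0\le j\le M$. Choose a threshold that is not the height of a vertex, lies above all blocks of index at most $t_j-w$, and lies below all blocks of index at least $t_j+w$. These thresholds bound the required slabs.

For (ii), take each tree edge $e$, go from $z_e^{t-1}$ to $z_e^{t+1}$ on its forward lane, and return on its backward lane. This closed walk has variation at most $2\gamma$ and contains block $t$ of both lanes. These $w-1$ walks can therefore be spliced into one. ∎

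**Lemma 4.4.** A tame ladder with $w$ lanes and length at least $3w(2w+7)$ has $w\le2p$.

*Proof.* Otherwise some route contains two lanes of the same type. Take $2w+6$ consecutive slabs, and let the thinnest have thickness $\gamma$. By Lemma 4.3(ii), the two lanes have vertices $y,y'$ in this slab with $d(y,y')+d(y',y)\le2w\gamma$. Say $y$ comes first on the route. Then the route from $y$ to $y'$ lies on a closed walk of length at most $2w\gamma$.

This part of the route contains the rest of the first lane and the beginning of the second. So it crosses all slabs above the thinnest one along one of the lanes, and all slabs below it along the other. One of these two sides has at least $w+3$ slabs.

Hence it contains vertices $z=z_e^t$ and $z'=z_e^{t'}$, for a single tree edge $e$, whose heights differ by at least $(w+1)\gamma$. Both lanes of $e$ are shortest paths, so $d(z,z')+d(z',z)\ge2(w+1)\gamma$. This contradicts the length of the closed walk. ∎

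### 4.3 Replacing Part of a Ladder

Put $W=2p+1$. Let $g\ge W$ bound the number of vertices in Lemma 4.1 for at most $W$ lanes, and set
$$K=(2W+2)(g+1),\qquad L=4gK+1,\qquad M=(W^2+1)^2(2L+1).$$
All of these numbers are at most $2^{O(p^2\log p)}$.

**Lemma 4.5.** Suppose that a tame ladder with at most $W$ lanes has $M$ consecutive slabs in which every vertex lies on two lanes. Then $G$ has a distance-preserving minor with fewer vertices.

*Proof.* **Choosing the region.** By (1) and the monotonicity of $h$, two lanes of the same type meet at most once. So there is a group of $(W^2+1)(2L+1)$ consecutive slabs with no such meeting.

For each pair of lanes that meet in this group, mark their lowest and highest common vertices in the group. There are at most $W^2$ marks, so some $2L+1$ consecutive slabs are unmarked. The thinnest of them, $S_0$, has $L$ others on one side. Replacing $h$ by $-h$ and exchanging the types if necessary, we may assume that these slabs $S_1,\dots,S_L$ lie directly above $S_0$.

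Let $\gamma$ be the thickness of $S_0$, and let $\theta_j$ be the top of $S_j$. Shift $h$ so that $\theta_0=0$. Let $\Omega$ consist of the ladder's vertices from the bottom of $S_0$ to the top of the group. Then $|\Omega|>g$, and by the choice of marks,

$$\text{two lanes that meet in }\Omega\text{ also meet in }\Omega\text{ above height }\theta_L.\tag{9}$$

Each vertex of $\Omega$ is a crossing interior to two lanes, so all its arcs belong to lanes. The arcs incident with $\Omega$ thus form a tube, if we regard their ends outside $\Omega$ as distinct. Apply Lemma 4.1. The first and last arcs of the lanes are kept, so we obtain a minor $G'$ of $G$ in which $\Omega$ is replaced by at most $g$ *new* vertices. Number them $v_1,v_2,\dots$ in a topological order of the tube with its backward lanes reversed.

**Choosing the lengths.** There are two cases.

*Case 1: for some $1\le j<L$, the slab $S_{j+1}$ has thickness at most $\theta_j/K$.* Put $\Delta=\theta_j/(g+1)$ and $h(v_i)=i\Delta$. Both $S_0$ and $S_{j+1}$ have thickness at most $\Delta/(2W+2)$.

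*Case 2: there is no such $j$.* Then $\theta_L\ge(1+1/K)^{L-1}\gamma\ge2^{4g}\gamma$. Put $\Delta=(2W+2)\gamma$ and $h(v_i)=3^i\Delta$. These heights are below $\theta_L$.

In both cases, put $\pi=0$ on the new vertices and define the lengths of their arcs by (8). These lengths may be negative for now. Each lane is still monotone in height, so it keeps its length. Routes pass through $\Omega$ along lanes, so no terminal distance increases.

**There are no shortcuts.** Consider a walk $P$ in $G'$ between old vertices $u,u'$ whose interior is nonempty and consists of new vertices. It starts with the first arc of a lane $A$ of the tube and ends with the last arc of a lane $A'$. We find a walk in $G$ from $u$ to $u'$ with no greater variation.

In $G$ we can follow $A$ to the closed walk in $S_0$ given by Lemma 4.3(ii), follow that walk to $A'$, and follow $A'$ to $u'$. The variation is at most
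$$|h(u)|+|h(u')|+\Delta.\tag{10}$$
We compare this with $P$.

- *The ends $u,u'$ are on opposite sides of $\Omega$.* If $P$ is monotone, it is a lane, and the old lane has the same variation. Otherwise $P$ has variation at least $|h(u)|+|h(u')|+2\Delta$, which exceeds (10).

- *Both ends are below $\Omega$.* The walk $P$ reaches height at least $\Delta$, so again its variation exceeds (10).

- *Both ends are above $\Omega$, in Case 1.* The walk $P$ descends to height at most $\theta_j-\Delta$. The previous argument applies with $S_{j+1}$ in place of $S_0$ and heights measured from $\theta_j$.

- *Both ends are above $\Omega$, in Case 2, and $P$ has one local minimum.* Then $A$ and $A'$ meet at a new vertex. By Lemma 4.1 they met in $\Omega$, and by (9) they did so above $\theta_L$. Turning there gives a walk in $G$ of smaller variation.

- *Both ends are above $\Omega$, in Case 2, and $P$ has $r\ge2$ local minima.* Let $a_1,\dots,a_r$ be their heights, and let $b_1,\dots,b_{r-1}$ be the heights of the local maxima between them. Then $b_i\ge3\max\{a_i,a_{i+1}\}$. In particular, $b_1\ge a_1+a_2+\Delta$, and $b_i\ge a_{i+1}$ for $i\ge2$. The variation of $P$ is
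$$h(u)+h(u')+2\sum_i b_i-2\sum_i a_i\ \ge\ h(u)+h(u')+2\Delta,$$
which exceeds (10).

Thus every walk in $G'$ between old vertices is at least as long as their distance in $G$. Closed walks on new vertices have nonnegative length by (8). So $G'$ has no negative cycle and preserves all terminal distances.

Finally, let $\rho(v)=\min_{s\in R}d_{G'}(s,v)$. This is finite everywhere and zero on terminals. Adding $\rho(u)-\rho(v)$ to each arc $(u,v)$ makes all lengths nonnegative without changing terminal distances. ∎

### 4.4 An Upper Bound of $2^{O(k^6\log k)}$

*Proof of Theorem 1.4.* Put $T=3W(M+1)$ and $Q=2W^{W+1}\cdot T\cdot W(q+W)$. It suffices to show that every digraph $G$ with more than
$$q+q^2Q^{2p+1}=2^{O(p^3\log p)}$$
vertices has a distance-preserving minor with fewer vertices.

By Lemma 2.1, we may assume that the lengths are positive and linearly independent over $\mathbb Q$. If the naive reduction removes a vertex, we are done. Otherwise it only deletes arcs, so we may assume that $G$ is reduced.

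By Lemma 2.2, some two strands have at least $Q^{2p+1}$ common crossings. By (1), they give a ladder of that length with two lanes. We now repeat the following round.

First restrict to a tame ladder by Lemma 4.2. This divides the length by at most $2W^{W+1}$; let $N$ be the new length. Call an index *open* if some block with that index has a vertex that lies on only one lane. If some $T$ consecutive indices are not open, then Lemmas 4.3(i) and 4.5 finish the proof.

Otherwise at least $\lfloor N/T\rfloor$ indices are open. Each gives a crossing between a lane and a part of another strand that is not covered by that strand's lanes. Removing from each strand's interior its own lanes leaves at most $q+W$ paths in total. So at least $\lfloor N/T\rfloor/(W(q+W))$ open indices give the same lane $A$ and the same path $A'$.

Add $A'$ as a lane of the type opposite to $A$, and join it to $A$ in the tree. Merge blocks so that each contains exactly one of the chosen indices. By (1), $A'$ can be divided into matching blocks. We obtain a ladder with one more lane, which ends the round.

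A round takes a ladder of length at least $Q^{j+1}$ to one of length at least $Q^j$. If no round finishes the proof, we therefore reach a tame ladder with $2p+1$ lanes and length at least $T$. This contradicts Lemma 4.4. ∎

**Corollary 4.6.** For $k\ge\omega$, the worst-case size of a distance-preserving minor of a digraph with $k$ terminals and underlying treewidth at most $\omega$ lies between $2^{\Omega(\omega)}k$ and $2^{\omega^{O(1)}}k$.

*Proof.* The sets $V_{t-1}\cup V_t$ of Section 3 form a path decomposition of width $O(m)$. Disjoint copies of that digraph, with $m=\Theta(\omega)$, give the lower bound.

For the upper bound we compress pieces separately, as in [KZ12, Section 4]. Take a rooted binary tree decomposition and assign each arc to a bag containing it. Mark one bag for each terminal, and close the marked set under lowest common ancestors. There are $O(k)$ marked bags and $O(k)$ unmarked subtrees, each adjacent to at most two marked bags.

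The arcs of such a subtree meet the terminals and the other arcs only at vertices of these bags. Apply Theorem 1.4 to each piece, with these at most $2\omega+2$ vertices as its terminals. ∎

## 5 Minors with Approximate Distances

We now prove Theorem 1.5. The lower bound relied on paths that run very close together without merging. We first remove such configurations by giving paths a small discount for sharing arcs.

**Lemma 5.1.** Let $\ell$ be a positive length function, and let $0<\mu\le1/(2p)$. There are lengths $\ell^*$ with $(1-\mu p)\ell\le\ell^*\le\ell$, and a path for each ordered pair of terminals at finite distance, with the following property. If $X$ is a subpath of one of these paths and $Y$ is any walk with the same ends, then
$$\ell^*(Y)\ \ge\ \ell^*(X)+\mu\,\ell^*(X\setminus Y),\tag{11}$$
where $X\setminus Y$ is the set of arcs of $X$ that $Y$ does not use.

*Proof.* Let $n_e$ be the number of chosen paths through $e$. Choose simple paths minimizing
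$$\Phi=\sum_e\ell(e)\left(n_e-\mu\binom{n_e}{2}\right),$$
and put $\ell^*(e)=(1-\mu n_e)\ell(e)$. Replacing a chosen path $P$ by a simple path $P'$ changes $\Phi$ by
$$\ell^*(P')-\ell^*(P)-\mu\,\ell(P\setminus P'),$$
so this quantity is nonnegative.

Substitute $Y$ for $X$ in $P$, and extract a simple path $P'$. Then $\ell^*(P')\le\ell^*(P)-\ell^*(X)+\ell^*(Y)$ and $X\setminus Y\subseteq P\setminus P'$. Since $\ell\ge\ell^*$, inequality (11) follows. ∎

**Lemma 5.2.** There is $\kappa=k^{O(1)}$ such that, for $0<\eta\le1/2$, every digraph with $n$ vertices and $k$ terminals has a minor with distortion $1+4\eta$ and at most $\kappa\,\eta^{-1}\log(n/\eta)$ vertices.

*Proof.* **Adjusting the lengths.** By Lemma 2.1, assume that lengths are positive. Delete the arcs longer than every finite terminal distance. For each remaining arc $e$, let $D(e)$ be the least terminal distance that is at least $\ell(e)$, and raise its length to $\max\{\ell(e),\eta D(e)/n\}$. Terminal distances grow by a factor of at most $1+\eta$.

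Now apply Lemma 5.1 with $\mu=\eta/p$. It suffices to find a small distance-preserving minor for $\ell^*$, because scaling it by $1/(1-\eta)$ gives distortion $(1+\eta)/(1-\eta)\le1+4\eta$.

Each $\ell^*(e)$ lies in $[\eta D(e)/(2n),\,D(e)]$. Consequently, all nonempty sums of at most $2n$ arc lengths lie in a family of $S=O(p\log(n/\eta))$ intervals of the form $[c,2c)$.

**The minor.** By (11), the chosen paths are the unique shortest paths for $\ell^*$. Apply the naive reduction to obtain a reduced digraph $G_1$. Then apply the following rule for as long as possible.

Suppose that an arc $(u,v)$ of a strand $F$ joins two crossings of $F$ with the same strand $B$. By (1), $B$ visits $v$ before $u$. Delete the arcs of $B[v,u]$ and contract $(u,v)$ into $u$. The interior vertices of $B[v,u]$ now lie on one strand each; suppress them by contraction.

Each strand becomes a subsequence of itself with the same ends. Give each arc the length of the corresponding segment of that strand in $G_1$. Strands keep their lengths and every arc stands for a path of equal length, so terminal distances are preserved. Each surviving crossing lies on the same two strands as before. Let $G_2$ be the final digraph.

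**Its size.** Let $z_1,\dots,z_N$ be the common crossings of two strands $F,B$ in $G_2$, in order along $F$. Since the rule does not apply, for each $t<N$ the strand $B$ has a crossing $v_t$ between $z_{t+1}$ and $z_t$ with a strand $F'\ne F$. Likewise, $F$ has a crossing $u_t$ between $z_t$ and $z_{t+1}$ with a strand $B'\ne B$.

All these crossings also exist in $G_1$, where we now work. Put
$$c_t=\ell^*(F[z_t,z_{t+1}])+\ell^*(B[z_{t+1},z_t]).$$
At least $(N-1)/(q^2S)$ indices $t$ have the same $F'$ and $B'$, and have $c_t$ in the same interval $[c,2c)$. We may assume that there are at least six of them. Split them into three consecutive parts of nearly equal size.

For a part with first index $i$ and last index $j$, consider the two pairs of paths
$$\big(F[z_i,z_{j+1}],\ F'[v_i,v_j]\big)\qquad\text{and}\qquad\big(B[z_{j+1},z_i],\ B'[u_j,u_i]\big).$$
The first pair intersects for at most one part, since otherwise $F$ and $F'$ would visit two common crossings in the same order, contrary to (1). The same holds for the second pair. Fix a part $J$ for which both pairs are disjoint. The paths they stand for in the original digraph are disjoint as well.

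Apply (11) in the original digraph to
$$X=F[z_{i+1},z_j],\qquad Y=B[z_{i+1},v_i]\,F'[v_i,v_j]\,B[v_j,z_j].$$
The path $F'[v_i,v_j]$ is shortest, so it is no longer than $B[v_i,z_i]\,F[z_i,z_{j+1}]\,B[z_{j+1},v_j]$. Hence
$$\ell^*(Y)\le\ell^*(X)+c_i+c_j.$$
Only the two segments of $B$ in $Y$ can share arcs with $X$, so
$$\ell^*(X\setminus Y)\ge\ell^*(X)-c_i-c_j.$$
Together with (11), these give $\ell^*(X)\le(1+1/\mu)(c_i+c_j)\le8c/\mu$.

Exchanging the roles of $F$ and $B$ gives the same bound for $B[z_j,z_{i+1}]$. Adding the two bounds,
$$(|J|-2)\,c\ \le\sum_{i<t<j}c_t\ \le\ 16c/\mu.$$
Thus $N=O(q^2S/\mu)$. Summing over pairs of strands, $G_2$ has $O(q^4S/\mu)$ vertices, as required. ∎

*Proof of Theorem 1.5.* Let $C$ be a large absolute constant. While the current digraph has $n>(C\kappa/\varepsilon)^4$ vertices, apply Lemma 5.2 with $\eta=n^{-1/4}$. Each application leaves at most $n/16$ vertices. So the values of $\eta$ at least double each time, and their sum is at most $2\varepsilon/C$.

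Apply the lemma once more with $\eta=\varepsilon/C$. The result has $k^{O(1)}\varepsilon^{-1}\log(2/\varepsilon)$ vertices, and its distortion is at most $e^{12\varepsilon/C}\le1+\varepsilon$. ∎

Our bounds place $\log\vec f(k)$ between $\Omega(k)$ and $O(k^6\log k)$, and we have not determined its exact order. The switching steps of Section 3 do not respect planarity, so that construction leaves open whether planar digraphs have exact distance-preserving minors of polynomial size.
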